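# Ortho-Radial Drawing in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ortho-radial representation prescribes the angles of a plane graph that is to be drawn on a grid of concentric circles and spokes. Niedermann, Rutter and Wolf showed how to test such a representation for validity, and how to draw it, in $O(n^2)$ time. Chang improved this to $O(n\log n)$ when a reference edge is given and to $O(n\log^2 n)$ when it is not. We solve both versions in optimal $O(n)$ time. Within the same bound we compute a rectangulation of a valid representation, find a strictly monotone cycle in an invalid one, and list all valid reference edges.

## 1. Introduction

Tamassia [7] showed that a locally consistent assignment of angles to a plane graph can always be realized by an orthogonal drawing, in linear time. On the ortho-radial grid, local consistency is not enough. Barth, Niedermann, Rutter and Wolf [1, 2] identified the remaining obstruction, a *strictly monotone cycle*. It is defined relative to a *reference edge* on the outer face, and a representation without such a cycle is *valid*. The known running times and ours are as follows.

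| | Validity test | Drawing, reference edge given | Test and drawing, no reference edge given |
|---|---|---|---|
| Niedermann, Rutter, Wolf [6] | $O(n^2)$ | $O(n^2)$ | $O(n^3)$, by trying all edges |
| Chang [4] | $O(n\log n)$ | $O(n\log n)$ | $O(n\log^2 n)$ |
| This paper | $O(n)$ | $O(n)$ | $O(n)$ |

To our knowledge, Chang's bounds were the best known.

**Theorem 1.** *Let $\Gamma$ be an ortho-radial representation of a connected plane graph $G$ with $n$ vertices and maximum degree at most four. Each of the following tasks can be done deterministically in $O(n)$ time.*

**(a)** *Given a reference edge $e^\star$, decide whether $(\Gamma,e^\star)$ is valid, and output a strictly monotone cycle if it is not.*

**(b)** *If $(\Gamma,e^\star)$ is valid, compute a drawable rectangulation of $\Gamma$ of size $O(n)$, and a drawing of $\Gamma$ on at most $n$ circles and $n$ spokes in which $e^\star$ points right. The edge $e^\star$ is on the outermost circle whenever no edge leaves its horizontal segment upwards, a condition that is clearly necessary.*

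**(c)** *List all reference edges $e^\star$ for which $(\Gamma,e^\star)$ is valid. In particular, decide whether $\Gamma$ has any drawing, and construct one if so.*

**Method and credit.** From Chang [4] we take the idea of processing horizontal segments from top to bottom, adding auxiliary vertical edges, and extracting a monotone cycle upon failure. Two new facts make this linear. First, each face needs to be scanned only once, when the sweep first touches it. Second, the sweep need not reach every segment. Once it reaches the bottom, the missed segments can be attached by parenthesis matching, much as in upward planar drawing [3].

For (c) we avoid binary search. The valid reference edges are determined by two bottleneck values. Tamassia's ordinary rectangulation [7] may destroy validity, but we show that it preserves one of these values exactly. This strengthens the fact that augmenting to the first candidate creates no increasing cycle ([1, Lemma 22], see [6, Fact 2]). We then compute that value by examining an outermost optimal cycle, an extremal choice also used in [6].

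The proofs are self-contained apart from elementary plane topology and Hopf's Umlaufsatz [5]: the tangent of a piecewise smooth simple closed plane curve makes exactly one full turn.

## 2. Representations and labels

### 2.1 Definitions

We view the grid as a flat standing cylinder. Circles are horizontal, spokes are vertical, the centre is the bottom end, and clockwise is "right". The connected graph $G$ is embedded in the cylinder and has at least one edge. Parallel edges are allowed, and bends are modelled by vertices of degree two. The *outer* face contains the top end, the *central* face contains the bottom end, and all other faces are *regular*.

A *dart* is a directed edge. It belongs to the face on its **left**, and the darts of a face form its *walk*. Angles are measured in units of $90^\circ$, and right turns count positively.

An *ortho-radial representation* $\Gamma$ gives each corner an angle $\omega\in\{1,2,3,4\}$, with sum 4 at each vertex. The corner contributes the turn $\omega-2$ to its facial walk. The turns of a face must sum to:

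- $-4$ for a regular face;
- $0$ for the outer and for the central face, if these are distinct;
- $+4$ for a face that is both outer and central.

(In [2, 6] faces lie on the right, which reverses these signs.) A corner is *convex*, *flat* or *reflex* if $\omega=1$, $\omega=2$ or $\omega\ge3$, respectively. Subgraphs inherit angles.

We write $\operatorname{rot}(P)$ for the sum of the turns of a path or cycle $P$. For darts $a,b$ of a face $f$, we write $\operatorname{rot}_f(a\to b)$ for the sum of the turns along its walk from $a$ to $b$.

A *drawing* of $\Gamma$ realizes the embedding and the angles with horizontal and vertical edges. A *rectangle* is a regular face without reflex corners. A *rectangulation* is obtained by subdividing edges and adding vertices and edges so that all regular faces are rectangles and the other two faces have only flat corners.

A simple cycle is *essential* if it separates the two ends of the cylinder. We orient it with the top on its left. Other simple cycles are contractible.

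A *reference edge* $e^\star$ is a dart of the outer face. Imagine a *root* dart $\rho$ that comes from the outer face and ends perpendicularly at a subdivision point $s$ of $e^\star$. For an essential cycle $C$, take a simple path $P$ from $s$ whose only vertex on $C$ is its last vertex $v$. The *label* of a dart $e$ of $C$, and of its underlying edge, is
$$\ell_C(e)=1+\operatorname{rot}(\rho+P+C[v,e]).$$
This is the labeling of [2, 4, 6]. The root only removes a case distinction on the end of $e^\star$ at which $P$ starts. The label does not depend on $P$, as shown in [1] and again in Lemma 4. Hence subdividing or adding edges does not change the labels of existing cycles, as long as $e^\star$ stays on the outer face.

The cycle $C$ is *strictly monotone* if its labels are all $\ge0$ or all $\le0$, but not all $0$. The pair $(\Gamma,e^\star)$ is *valid* if there is no such cycle. Consecutive labels differ by at most one. So validity means that every essential cycle either has only the label $0$, or has both labels $-1$ and $1$.

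Let $H$ be a connected subgraph containing an essential cycle, and let $W(H)$ be the walk of its outer face. This walk winds once around the cylinder. If we split it at repeated vertices, one of the pieces is therefore an essential cycle. We call it $\operatorname{out}(H)$.

### 2.2 A geometric description of labels

This subsection is used only in the proofs. Let $\tau(\alpha)$ denote the total clockwise turning of a piecewise smooth curve $\alpha$, including its corners.

An *access arc* to a point $x$ of a curve or embedded graph $X$ is a simple curve with the following properties. It starts with a vertical ray from the top end ("from above") or the bottom end ("from below"). It meets $X$ only in its endpoint $x$, and it arrives there perpendicularly.

**Lemma 2.** *Let $\gamma$ be a smooth simple closed curve around the cylinder, with the top on its left. Then $\tau(\gamma)=0$. Moreover, there is a function $\theta$ on $\gamma$ with $\theta(y)-\theta(x)=\tau(\gamma[x,y])$ such that every access arc to $x$, from above or below, has turning $\theta(x)$.*

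*Proof.* Lift everything to the plane. Let $q$ be a highest and $q'$ a lowest point of $\gamma$. At both points the tangent points right. Let $\theta$ be the turning along the lifted curve, measured from a fixed lift of $q$.

Let $\alpha$ access $x$ from above. Follow $\alpha$, follow $\gamma$ to a lift $\tilde q$ of $q$ far to the right, go straight up, and return horizontally to the initial ray of $\alpha$. This gives a counterclockwise simple closed curve with four additional left turns. The Umlaufsatz gives $\tau(\alpha)=\theta(x)-\theta(\tilde q)$. This holds for all sufficiently distant lifts $\tilde q$, so $\tau(\gamma)=0$ and $\tau(\alpha)=\theta(x)$.

Symmetrically, an arc from below has turning $\theta(x)-\theta(q')$. Finally, go straight down to $q$, along $\gamma$ to $q'$, and straight down again, and close this curve far to the right. The Umlaufsatz gives $\theta(q')=\theta(q)=0$. ∎

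A *model* of $\Gamma$ is a realization of the embedding and the angles on the cylinder in which every edge is a smooth curve of total turning zero that is straight near its ends. In a model, the turning of a path equals its rotation. Every drawing is a model.

**Lemma 3.** *Every representation has a model.*

*Proof.* Start with any realization having the prescribed angles and smooth edges that are straight near their ends. Let $w(e)$ be the turning of the dart $e$. This function is antisymmetric.

A simple curve running just inside a regular face has turning $-4$ by the Umlaufsatz. For an outer face that is not central, it has turning $0$ by Lemma 2. The corners already contribute these amounts, so $w$ sums to zero around every non-central face. These faces generate the cycle space. Hence $w(uv)=\varphi(v)-\varphi(u)$ for some function $\varphi$.

Rotate a small disk around each vertex $v$ clockwise by $-\varphi(v)$, and reconnect the edges by disjoint spirals around the disk. This changes $w(uv)$ by $\varphi(u)-\varphi(v)$ and so makes it zero. ∎

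Consequently, essential cycles have rotation $0$ and contractible cycles have rotation $\pm4$. This lets us recognize $\operatorname{out}(H)$ among the pieces of $W(H)$ in linear time.

Each dart also has a well-defined *direction* modulo 4 relative to $e^\star$. We call the directions right ($0$), down ($1$), left ($2$) and up ($3$). A graph search computes them, and every label is congruent to the direction of its dart.

In a model, arcs to or from an edge will always end on one of its straight end pieces.

**Lemma 4.** *Fix a model, and let $t$ be the turning of an access arc $\alpha^\star$ from above to $e^\star$ in $G$.*

**(a)** *For an essential cycle $C$, every access arc to an edge $e$ of $C$, from above or below, has turning $t+\ell_C(e)$. The arc has to avoid only $C$.*

**(b)** *Let $H$ be a connected subgraph containing an essential cycle. There is a function $\lambda_H\colon W(H)\to\mathbb Z$ such that every access arc from above to $e$ in $H$ has turning $t+\lambda_H(e)$. It changes by $\omega-2$ at each corner of $W(H)$. It agrees with $\ell_C$ on common darts, for every essential cycle $C\subseteq H$.*

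**(c)** *If $G$ has an essential cycle, replacing $e^\star$ by $e\in W(G)$ subtracts $\lambda_G(e)$ from all labels.*

**(d)** *Let $a\ne b$ be darts of a regular face $f$. A simple arc $\beta$ through $f$ that leaves $a$ and reaches $b$ perpendicularly has*
$$\tau(\beta)=2+\operatorname{rot}_f(a\to b)=-2-\operatorname{rot}_f(b\to a).$$

*Proof.* (a) Apply Lemma 2 to $C$ with its corners rounded. All access arcs to $e$ then have the same turning. One such arc follows $\alpha^\star$, which plays the role of $\rho$, then $P$, then the left side of $C[v,e]$, and finally turns right to meet $e$. Its turning is $t+\ell_C(e)$.

(b) Apply Lemma 2 to a smooth simple curve running closely along $W(H)$ in the outer face of $H$. An access arc in $H$ to an edge of $C$ is also an access arc in $C$, so (a) gives the agreement. Integrality follows by taking $C=\operatorname{out}(H)$.

(c) By (b), the new value of $t$ is $t+\lambda_G(e)$. Now use (a).

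(d) The arc $\beta$ and the walk from $b$ to $a$, joined by two left turns, bound a disk on their left. So $\tau(\beta)+\operatorname{rot}_f(b\to a)-2=-4$. Also $\operatorname{rot}_f(a\to b)+\operatorname{rot}_f(b\to a)=-4$. ∎

## 3. Testing validity with one scan per face

### 3.1 Frames, segments and chords

A representation with a reference edge is *framed* if the following hold.

- The outer and central faces are bounded by disjoint cycles $T$ and $B$ and have only flat corners.
- The reference edge is on $T$, and all labels of $T$ and $B$ are $0$.
- Every vertex of degree one is incident to a horizontal edge.

**Lemma 5.** *In $O(n)$ time, $(\Gamma,e^\star)$ can be extended to a framed representation of size $O(n)$. Its essential cycles are $T$, $B$, and the old essential cycles. Old labels and directions are unchanged.*

*Proof.* Add $\rho$ as a real edge. Attach its tail perpendicularly to a new straight cycle $T$ around the top end, and move the reference edge to $T$. The new root leads into $\rho$ by one left and one right turn, so labels and directions are unchanged.

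Next, subdivide an edge of the central face. Join the new vertex to a new straight cycle $B$ around the bottom end, by an edge perpendicular at both ends. All edges of $B$ get the same label $k$, with $|k|=O(n)$. Replace the joining edge by a path with $|k|$ bends and rotation $-k$.

Each of the two attachments adds four convex corners to a face, and the two sides of each bend cancel. So the face conditions hold. The attachments consist of bridges and lie on no cycle. Finally, attach a horizontal pendant edge to each degree-one vertex whose edge is vertical. ∎

For the rest of this section, $G$ is framed. By Lemma 4(a), turning the cylinder upside down, by a rotation through $180^\circ$, gives a framed representation with the same labels and with $T$ and $B$ exchanged.

A *segment* is a component of the spanning subgraph of horizontal edges. It is a single vertex, a path or a cycle. Let $D$ be the digraph on the segments that has one arc for each down dart. The arcs entering a segment are its *upper edges*, and the arcs leaving it are its *lower edges*.

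A *peak* is a segment other than $T$ with no upper edge. A *valley* is a segment other than $B$ with no lower edge. By the last framing condition, every peak contains an edge. For each peak $S$ we fix one right dart $p(S)$ of $S$. The face of $p(S)$ is regular and contains all right darts of $S$.

A *chord* of a regular face $f$ is a pair $(r,p)$ of a left dart and a right dart of $f$ with
$$\operatorname{rot}_f(r\to p)=-2,\qquad\text{or equivalently}\qquad \operatorname{rot}_f(p\to r)=-2.$$
To *insert* the chord, subdivide both edges and join the new vertices by a down dart from $r$ to $p$ through $f$. In each of the two new faces, a walk of rotation $-2$ has been replaced by two left turns. So the result is again a framed representation, and any non-crossing family of chords can be inserted together. An insertion adds one arc to $D$ and creates no new segment.

Along a facial walk of a subgraph $H$ we assign *levels* to the successive darts. These are integers that are congruent to the directions modulo 4 and change by $\omega-2$ at each corner. The function $\lambda_H$ is an example.

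**Observation 6.** *Let $c$ be even. Suppose a facial walk of $H$ has a dart of level $<c$, then $k\ge0$ darts of level $c$, and then a dart of level $>c$. Then these $k$ darts, or the intermediate vertex if $k=0$, form a whole segment of $H$, and this segment is not a cycle. It has no upper edge in $H$ if $c\equiv0\pmod 4$, and no lower edge in $H$ if $c\equiv2\pmod 4$.*

*Proof.* By symmetry let $c\equiv0$. If $k=0$, the corner has angle 4, so the vertex has only a lower edge. If $k\ge1$, the first corner is reflex and contains the directions left and up in its interior. The intermediate corners are flat and contain the direction up. The last corner is reflex and contains the directions up and right. ∎

**Lemma 7.** *If the representation is valid, then $D$ is acyclic.*

*Proof.* A simple directed cycle of $D$, possibly a loop, gives a simple cycle of $G$ with a down dart and no up dart. Its directions lie in $\{0,1,2\}$ and each turn is the difference of two consecutive directions. So its rotation is $0$, and it or its reverse is essential. That essential cycle has an odd label, but all its odd labels are congruent modulo 4. It cannot have both $-1$ and $1$, so it is strictly monotone. ∎

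### 3.2 Reaching the bottom certifies validity

A *sweep* is a sequence $S_0=T,S_1,\dots,S_k$ of distinct segments such that each $S_i$ with $i\ge1$ has at least one upper edge, and all its upper edges come from earlier segments. A sweep need not contain all segments.

A *descending path* is a simple path that starts with the root and uses no up dart. By induction, each vertex of $S_i$ is the end of a descending path within $S_0,\dots,S_i$. The rotation of a descending path up to a dart of direction $d\in\{0,1,2\}$ is $d-1$.

**Lemma 8.** *If some sweep contains $B$, then the representation is valid.*

*Proof.* Let $C$ be an essential cycle. The vertices of the sweep carry a path from $T$ to $B$, so $C$ meets the sweep. Let $S_i$ be the first segment that it meets. Then $C$ uses no upper edge of $S_i$.

Follow a descending path to a vertex of $C\cap S_i$, and stop at its first vertex $v$ on $C$. Then $v\in S_i$. Let $R$ be the maximal horizontal part of $C$ through $v$. Either $R=C$, or $R$ is preceded by an up dart and followed by a down dart. In both cases $R$ contains an edge.

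The descending path reaches $v$ from the left side of $C$. If $R$ pointed left, the only edges outside $C$ attached to $R$ on that side would be lower edges. A descending path cannot arrive through a lower edge, so $R$ points right.

The dart of $C$ leaving $v$ thus points right or down. Computing its label along the descending path gives $0$ or $1$, respectively. So $R$ has label $0$. Either $C=R$, or the darts before and after $R$ have labels $-1$ and $1$. ∎

### 3.3 The algorithm

Initially only $T$ is *ready*. A peak becomes ready when it receives a chord. Any other segment becomes ready when all its upper edges come from processed segments.

> **Scan.** While there is a ready unprocessed segment $S$, process it as follows.
>
> For each left dart $r$ of $S$ whose face $f$ is regular and not yet opened, *open $f$ at $r$*. That is, walk once around $f$ from $r$. For every peak $S'$ such that $p(S')$ lies on $f$ and $\operatorname{rot}_f(r\to p(S'))=-2$, record the chord $(r,p(S'))$. The peak $S'$ receives this chord.

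The graph is not modified during Scan. With a counter for the upper edges of each segment, Scan takes linear time, because each face is opened at most once.

The chords recorded in one face all start on the same dart, so they can be inserted without crossings. After their insertion, the processing order is a sweep.

**Lemma 9.** *Suppose Scan ends without processing $B$. Delete all processed segments from $G$, and let $K$ be the component containing $B$. Then $\operatorname{out}(K)$ is strictly monotone.*

*Proof.* Write $\lambda=\lambda_K$. We first establish three facts.

**(i) A segment of $K$ with no upper edge in $K$ is a peak of $G$.**

Otherwise it has upper edges in $G$, all of which come from processed segments. It would then have been processed.

**(ii) Every regular face $f$ incident to a processed segment has been opened.**

Let $S$ be the first processed segment incident to $f$. Then no upper edge of $S$ is incident to $f$. If $f$ has a left dart in $S$, we are done.

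Otherwise, each corner of $f$ at a vertex of $S$ is entered by a right or up dart and left by a right or down dart. Such a corner contains the direction up, and every horizontal edge at its vertex bounds it. Propagating along $S$, we see that $S$ has no upper edge and that all its right darts belong to $f$. As $f$ is regular, $S\neq T$. So $S$ is a peak, and it can have become ready only when $f$ was opened.

**(iii) If $S\subseteq K$ is a peak and $p=p(S)$ lies on $W(K)$, then $\lambda(p)\ne0$.**

Let $f$ be the face of $p$ in $G$. It is regular and is contained in the outer face of $K$. If $f$ had no processed vertex, its connected boundary would lie in $K$. Then $f$ would be the outer face of $K$, which is impossible for a regular face. So by (ii), $f$ was opened at some dart $r$.

Insert only the chords recorded before $f$ was opened. None of them lies in $f$ or touches $K$. Subdivide $r$ by a vertex $x$, and take a model of the resulting representation. There is a descending path to $x$ within the processed segments.

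Follow $\alpha^\star$ and this path, and turn down into $f$ at $x$. The turning so far is $t$. Continue through $f$ to $p$. The result is an access arc to $p$ in $K$, so Lemma 4(b) and (d) give
$$\lambda(p)=2+\operatorname{rot}_f(r\to p).$$
If $\lambda(p)$ were $0$, then $S$ would have received a chord and been processed. This proves (iii).

Now suppose that $\lambda$ takes both negative and positive values. Since $W(K)$ is closed, it passes upward through level $0$. Observation 6 gives a segment $S$ with no upper edge in $K$, all of whose right darts lie on $W(K)$ with $\lambda=0$. By (i), $S$ is a peak, and this contradicts (iii). Hence $\lambda\ge0$ everywhere or $\lambda\le0$ everywhere. By Lemma 4(b), the same holds for the labels of $C=\operatorname{out}(K)$.

It remains to exclude that all labels of $C$ are $0$. In that case $C$ is a segment. It has an upper edge in $G$, because $G$ is connected and $T$ lies above $C$. By (i) it has an upper edge in $K$, say at $v$. On $W(K)$, the dart of $C$ entering $v$ is then followed by a dart with $\lambda=-1$. The dart of $C$ leaving $v$ is preceded by a dart with $\lambda=1$. We have just shown that this is impossible. ∎

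**Proof of Theorem 1(a).** Frame the input and run Scan. If $B$ is processed, the representation with the recorded chords is valid by Lemma 8, and hence so is the input. Otherwise Lemma 9 yields a strictly monotone cycle in linear time. This cycle is neither $T$ nor $B$, so it is a cycle of the input. ∎

## 4. Drawing

### 4.1 Removing peaks and valleys

**Lemma 10.** *In linear time, chords can be inserted into a valid framed representation so that it stays valid and has no peak.*

*Proof.* Run Scan and insert the recorded chords. By Lemma 9, we obtain a sweep containing $B$. The remaining peaks are not in this sweep. If we insert further chords whose lower ends are in these peaks, it remains a sweep, and Lemma 8 guarantees validity. So it suffices to find *any* non-crossing family with one chord for each remaining peak.

Unroll the walk of a current regular face, of length $m$, into a periodic sequence of darts $d_i$. Their levels satisfy $h_{i+m}=h_i-4$. If $d_i=p(S)$ for a remaining peak $S$, let $j(i)$ be the first $j>i$ with $h_j=h_i-2$.

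Levels decrease only in steps of one. So $j(i)$ exists, $j(i)<i+m$, and all levels in $[i,j(i))$ exceed $h_i-2$. The pair $(d_{j(i)},d_i)$ is a chord.

Let $i'$ be another such position with $i<i'<j(i)$. Then $h_{i'}>h_i-2$ and $h_{i'}\equiv h_i\pmod4$. So $h_{i'}\ge h_i$, and therefore $j(i')\le j(i)$. The intervals $[i,j(i)]$ are thus nested or disjoint, and the chords can be inserted without crossings.

To find them, walk around the face twice with a stack. Push the darts $p(S)$ met in the first round. At each position $j$, pop darts while the top dart has level $h_j+2$. This takes $O(m)$ time. ∎

Apply Lemma 10, turn the cylinder upside down, apply it again, and turn the cylinder back. Chords never create peaks or valleys. We obtain a valid framed representation of size $O(n)$ with neither peaks nor valleys. By Lemma 7, $D$ is acyclic. Its only source is $T$ and its only sink is $B$.

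### 4.2 Coordinates

**Lemma 11.** *A valid framed representation without peaks and valleys can be drawn, with every dart in its prescribed direction, in linear time. In the same time the drawing can be extended to a drawing of a rectangulation.*

*Proof.* **Shape of the faces.** Consider two successive vertical darts on the walk of a regular face, with odd levels $h$ and $h'$. If $h'>h$, Observation 6 gives a peak or a valley. So $h'\le h$.

Levels do not decrease between consecutive horizontal darts. Hence $h'\ge h-2$, with equality only if the two darts are joined by a straight horizontal path between two convex corners.

The total change around the face is $-4$, so exactly two such drops occur. The walk therefore consists of four parts:

1. a *west chain* of down and horizontal darts;
2. a straight *floor* of right darts;
3. an *east chain* of up and horizontal darts;
4. a straight *ceiling* of left darts.

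The vertical edges of each chain form a directed path in $D$.

**Rows.** Let $T=S_0,\dots,S_m=B$ be a topological order of $D$. We draw the segments in this order, with $S_i$ at height $-i$. A vertical edge is *active* if its upper end has been drawn and its lower end has not. Active edges extend straight down. Each chain contains at most one active edge.

We maintain a crossing-free partial drawing with correct directions and the following invariant.

> If $a$ is active and $b$ is the cyclically next active edge to its right, then the face east of $a$ is the face west of $b$.

This holds after drawing $T$. It implies that if active edges $a$ and $b$ lie in the west and east chain of the same face, then $b$ is next after $a$.

When we come to $S_i$, all its upper edges are active. Two upper edges that are consecutive along $S_i$ enclose the floor of a face. Hence the upper edges of $S_i$ are consecutive among the active edges, in the correct order. If $S_i$ is a cycle, they are all the active edges. So $S_i$ can be drawn without crossings.

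For $i<m$, the lower edges of $S_i$ now replace its upper edges among the active edges. Consecutive lower edges enclose the ceiling of a face. If $S_i$ is not a cycle, walking around its left end shows that its leftmost upper edge and its leftmost lower edge have the same face to their west. The symmetric statement holds at the right end. Thus the invariant is preserved.

**Columns.** Keep all columns used so far in a cyclic linked list, initially with one column for each vertex of $T$. A vertex with an upper edge uses the column of that edge.

If $S_i$ is a path, treat the vertices to the left of its leftmost upper edge from right to left. Give each of them a new column directly before that of its right neighbour. Every other vertex without an upper edge gets a new column directly after that of its left neighbour. This realizes the placement above in constant time per vertex. At the end, number the columns in list order.

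**Rectangulation.** Each regular face is now the region between two vertically monotone chains. Every row strictly between its floor and ceiling meets it in one open interval. Add this interval as an edge whenever one of the two chains has a horizontal edge in that row, subdividing the opposite vertical edge if necessary. Merging the two chains by height does this in time linear in the size of the face. All regular faces become rectangles, and linearly many edges are added in total. ∎

**Proof of Theorem 1(b).** Apply Lemma 5, Lemma 10 twice, and Lemma 11. This gives a drawn rectangulation. Delete everything that was added, together with all rows and columns containing no vertex of $G$. What remains is a drawing of $\Gamma$ on at most $n$ circles and $n$ spokes in which $e^\star$ points right.

Suppose that the segment $S^\star$ of $e^\star$ has no upper edge in the input. To put it on the outermost circle, we preprocess the input as follows.

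If $S^\star$ is a cycle, it already bounds the outer face, and we set $C^\star=S^\star$. Otherwise, its upper side and both its ends lie on the outer face. Join its right end to its left end by a new right dart through that face, so that the resulting horizontal cycle $C^\star$ bounds the new outer face. The new outer face has rotation $0$, and the other new face has the rotation of the old outer face minus 4. So the face conditions hold.

Old cycles keep their labels. A new essential cycle $C\ne C^\star$ shares an edge with $C^\star$, and all shared edges have label $0$ by Lemma 4(b). The cycle $C$ joins and leaves $C^\star$ through lower edges, so it has both labels $-1$ and $1$. The enlarged representation is therefore valid. In its drawing, $C^\star$ is a full circle with all of $G$ on or below it. ∎

## 5. All reference edges at once

If $G$ has no essential cycle, every reference edge is valid. Assume from now on that it has one. Fix any reference edge and define
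$$\mu=\min_C\ \max_{e\in C}\ell_C(e),\qquad \nu=\max_C\ \min_{e\in C}\ell_C(e),$$
where $C$ ranges over the essential cycles. We compute both values in linear time. The following lemmas do not assume validity.

**Lemma 12 (pushing a cycle across a rectangle).** *Let $C$ be an essential cycle, $Q$ a rectangle, and $a$ a dart of $Q$ whose edge lies on $C$. There is an essential cycle $C'$, avoiding the edge of $a$, such that each edge of $C'$ satisfies one of the following.*

1. *It lies on $C$ and has the same label on both cycles.*
2. *It is the edge of a dart $b\ne a$ of $Q$, and $\ell_{C'}(b)=\ell_C(a)+2-c(a,b)$. Here $c(a,b)$ is the number of convex corners on the walk of $Q$ from $a$ to $b$.*

*If $Q$ is above $C$, then more faces lie below $C'$ than below $C$.*

*Proof.* Lemma 4(a) treats arcs from above and from below alike. So after rotating the model through $180^\circ$ if necessary, we may assume that $Q$ is above $C$.

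Let $H$ be the union of $C$ and the boundary of $Q$, and let $C'=\operatorname{out}(H)$. The edge of $a$ is not incident to the outer face of $H$, so it is not on $C'$. The region below $C$, the interior of this edge, and $Q$ together form a connected set disjoint from $C'$. This set lies below $C'$, which proves the last statement.

Common edges of $C$ and $C'$ have equal labels by Lemma 4(b). Any other edge of $C'$ has the outer face of $H$ on one side and $Q$ on the other. Let $b$ be its dart in $Q$.

Take an access arc from above to this edge in $H$. Continue it across the edge and through $Q$ to $a$. The result is an access arc to $a$ in $C$. Lemma 4(a) and (d) give
$$\ell_C(a)=\ell_{C'}(b)-2-\operatorname{rot}_Q(a\to b)=\ell_{C'}(b)-2+c(a,b).\qquad∎$$

We next recall Tamassia's refinement step [7]. Suppose three successive non-flat corners of a regular face are convex, convex and reflex, at vertices $w$, $v$ and $u$. Let $xw$ be the dart entering the first of these corners. Subdivide it by a vertex $z$ and add an edge $uz$ that cuts off a rectangle with convex corners at $z,w,v,u$. In the remaining face, the three corners are replaced by a convex corner at $z$ and a corner at $u$ whose angle is smaller by one. So the face conditions are preserved.

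A regular face with $k\ge1$ reflex corners has at least $k+4$ convex corners, so it admits such a step. Each step reduces the sum of $\omega-2$ over the reflex corners by one.

Keep the non-flat corners of each face in a cyclic list, together with a worklist of positions to check. A step changes only a constant number of consecutive list entries. Hence all regular faces are turned into rectangles in linear time.

**Lemma 13.** *A refinement step does not change $\mu$.*

*Proof.* Old cycles keep their labels, so $\mu$ does not increase. Conversely, let $C$ be an essential cycle through the new edge, with maximum label $M$. Apply Lemma 12 to the new rectangle $Q$ and its dart $a=uz$. The cycle $C'$ avoids the new edge, so it is an old cycle.

Every dart $b\ne a$ of $Q$ has $c(a,b)\ge2$, with the single exception of $b=zw$. Hence every edge of $C'$ other than $zw$ has label at most $M$.

Suppose $C'$ contains $zw$. The vertex $z$ has degree three and $C'$ avoids $uz$, so $C'$ passes straight through $z$. Then $zw$ has the same label as $xz$, which is at most $M$. So $\mu$ does not decrease either. ∎

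For $d\in\mathbb Z/4$, define a set $F_d$ of darts as follows. For each vertex $v$, take the dart entering $v$ with direction $d$ if there is one. Otherwise take the dart entering $v$ with direction $d-1$, if there is one.

**Lemma 14.** *Consider a framed representation in which all regular faces are rectangles. Then $\mu$ is attained by a directed cycle of one of $F_0,\dots,F_3$, and $\mu$ can be computed in linear time.*

*Proof.* The cycle $T$ shows that $\mu\le0$. Among the essential cycles with maximum label $\mu$, choose $C$ with the most faces below it.

Let $a$ be a dart of $C$ with label less than $\mu$, and let $v$ be its head. We claim that no dart of the graph leaves $v$ by a left turn from $a$.

The face $Q$ of $a$ is above $C$, so it is not central. It is not the outer face either, because darts of $T$ have label $0$ on every essential cycle by Lemma 4(b). Thus $Q$ is a rectangle. If the claim failed, $Q$ would have a convex corner directly after $a$, so $c(a,b)\ge1$ for all $b\ne a$. Lemma 12 would then give an essential cycle with all labels at most $\mu$ and with more faces below it. This contradicts the choice of $C$ and proves the claim.

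By the claim, labels along $C$ can decrease only from $\mu$ to $\mu-1$. Since the label $\mu$ occurs, all labels lie in $\{\mu-1,\mu\}$. Let $d=\mu\bmod4$. The darts of $C$ with label $\mu$ belong to $F_d$. If a dart of $C$ with label $\mu-1$ enters $v$, the claim says that no dart leaves $v$ with direction $d-2$. Equivalently, no dart enters $v$ with direction $d$. Hence $C\subseteq F_d$.

At most one dart of $F_d$ enters each vertex. So the directed cycles of $F_d$ are vertex-disjoint and can be listed in linear time. Each of them uses only two adjacent directions and thus has rotation $0$. So it or its reverse is essential.

Fix one simple path from the root to $B$, and compute the rotations of its prefixes. This path meets every listed cycle. At the first common vertex it arrives from above. This determines the essential orientation of the cycle and, by the definition of labels, one label. One traversal of the cycle gives the others.

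Doing this for the four values of $d$ takes linear time. The smallest maximum label found is $\mu$. ∎

**Corollary 15.** *For any representation with an essential cycle, $\mu$ and $\nu$ can be computed in $O(n)$ time.*

*Proof.* By Lemma 4(c), changing the reference edge shifts $\mu$ by a known amount. Choose as reference edge a dart of $W(G)$ that maximizes $\lambda_G$. All labels of $\operatorname{out}(G)$ are then at most $0$, so $\mu\le0$.

Framing adds only two essential cycles, both with label $0$, so it preserves $\mu$. Refine all regular faces into rectangles, which preserves $\mu$ by Lemma 13. Then apply Lemma 14.

Reflecting a model in a vertical line, and reversing the reference edge, negates all labels by Lemma 4(a). So the same algorithm applied to the mirror image computes $-\nu$. ∎

**Proof of Theorem 1(c).** Compute $\mu$, $\nu$ and $\lambda_G$ for one fixed reference edge. Let $e\in W(G)$ and $k=\lambda_G(e)$. With reference edge $e$, the labels are $\ell_C-k$, so validity depends only on $k$. There are three cases.

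- If $\nu<k<\mu$, every essential cycle gets both a negative and a positive label. So $e$ is valid.
- If $k<\nu$ or $k>\mu$, some essential cycle gets only positive or only negative labels. So $e$ is not valid.
- Otherwise $k\in\{\nu,\mu\}$. Each of these two values is decided by one application of part (a).

This lists all valid reference edges in linear time. If there is one, part (b) gives a drawing.

It remains to check that a drawable representation has a valid reference edge. This is known [2], and we include the short argument. Use the drawing as the model. A highest horizontal edge of any essential cycle $C$ has a vertical access arc in $C$, of turning $0$. Choose as $e^\star$ a highest horizontal dart of $\operatorname{out}(G)$. This dart lies on $W(G)$, and Lemma 4(a) gives $t=0$.

Every essential cycle therefore has label $0$ on its highest horizontal edges. Either it is a horizontal circle, or it reaches its maximum height by a dart of label $-1$ and leaves by a dart of label $1$. So $e^\star$ is valid. ∎

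## References

1. L. Barth, B. Niedermann, I. Rutter, M. Wolf. Towards a topology-shape-metrics framework for ortho-radial drawings. *SoCG 2017*. Full version: arXiv:1703.06040.
2. L. Barth, B. Niedermann, I. Rutter, M. Wolf. A topology-shape-metrics framework for ortho-radial graph drawing. *Discrete & Computational Geometry*, 2023. arXiv:2106.05734.
3. P. Bertolazzi, G. Di Battista, G. Liotta, C. Mannino. Upward drawings of triconnected digraphs. *Algorithmica* 12, 1994.
4. Y.-J. Chang. Ortho-radial drawing in near-linear time. *TheoretiCS* 4, Article 11, 2025. Preliminary version in *ICALP 2023*. arXiv:2305.00425.
5. H. Hopf. Über die Drehung der Tangenten und Sehnen ebener Kurven. *Compositio Mathematica* 2, 1935.
6. B. Niedermann, I. Rutter, M. Wolf. Efficient algorithms for ortho-radial graph drawing. *SoCG 2019*. arXiv:1903.05048.
7. R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing* 16(3), 1987.
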